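\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\ecal}{\mathcal E}
\newcommand{\dbar}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Complete asymptotics of random Riesz energies]{Complete asymptotics of random Riesz energies on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The expected Riesz $s$-energy of the common zeros of Gaussian holomorphic sections is expanded to all orders in the degree. This is done for every positive line bundle over a compact K\"ahler manifold, in every codimension, and for every $s$ at which the expectation is finite. The first two local coefficients are found in closed form, and the sign of the first is determined completely. For point zeros in dimension $m\ge3$ the expectation is infinite when $s\ge4$, but the leading asymptotics hold in probability exactly when $s<8m/(m+2)$.
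\end{abstract}
\maketitle

\section{Introduction}

The Riesz energy of a finite subset $Z$ of a compact Riemannian manifold is
\[
\ecal_s=\sum_{z,w\in Z,\ z\ne w}r(z,w)^{-s},
\]
where $r$ is the geodesic distance. Its derivative at $s=0$ is the logarithmic energy $\ecal_{\log}$. On the sphere $S^d$, for $0<s<d$, the least energy of $n$ points is a constant times $n^2$ minus a term of order $n^{1+s/d}$; see \cite{BHS}. The first term records equidistribution and the second records local spacing. This article studies both kinds of terms, to all orders, when $Z$ is the zero set of a random holomorphic system.

Let $(L,h)$ be a positive line bundle, with smooth metric, over a compact connected complex manifold $M$ of dimension $m$. Locally $h=e^{-\phi}$, and $M$ carries the K\"ahler form $\omega=\frac i2\partial\dbar\phi$. Put
\[
d\nu=(\omega/\pi)^m,\qquad V=\int_M\mathrm c_1(L)^m=\nu(M),\qquad
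\chi=\int_M\mathrm c_1(M)\,\mathrm c_1(L)^{m-1}.
\]
Give $H^0(M,L^N)$ the standard complex Gaussian measure of the $L^2$ inner product defined by $h^N$ and $\omega^m/m!$. Let $Z$ be the common zero set of $k\le m$ independent sections, and let $\mu_Z=[Z]\wedge(\omega/\pi)^{m-k}$. For large $N$ this is almost surely a measure of mass $VN^k$. It is the counting measure in the \emph{discrete case} $k=m$. We define
\[
\ecal_s=\iint_{z\ne w}r(z,w)^{-s}\,d\mu_Z(z)\,d\mu_Z(w).
\]
Throughout, $N$ is large and $\sigma=s/2$.

\subsection{Earlier results on expected energies}
For $m=1$, Zhong \cite{Zh} found the asymptotics of the expected Green energy. Armentano, Beltr\'an and Shub \cite{ABS} computed the expected logarithmic energy on the round sphere exactly.

Feng and Zelditch \cite{FZ} treated general $M$. For $k=m$ and $0<s<\min\{2m,4\}$ they expanded $\E\ecal_s$ down to a local term of order $N^{m+\sigma}$, with remainder $O(N^{m+\sigma-1/2}(\log N)^{m-\sigma})$. For $V=1$ the coefficient of that term is
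\[
c_m(s)=2m\int_0^\infty(\kappa_{mm}(\rho)-1)\rho^{2m-1-s}\,d\rho,
\]
where $\kappa_{mm}$ is the limit pair correlation of Bleher, Shiffman and Zelditch \cite{BSZ}. The sign of $c_m(s)$ decides whether zeros have more or less mean energy than independent points with the same density. Feng and Zelditch proved that $c_m(s)>0$ for $m\ge3$ and $s$ near $4$. Their numerical plots suggested that $c_2$ is always negative and that $c_m$ changes sign for $m\ge3$. They also treated $\ecal_{\log}$ and $k<m$.

De la Torre and Marzo \cite{TM} later obtained a complete expansion for all $s<4$ on the round $\CP^1$, with the chordal distance. They expressed $c_1(s)$ through the Riemann zeta function. Their proof uses the exact pair correlation of that model. We obtain such results on every $M$.

\subsection{Main results in the discrete case}
We recall in \S\ref{zeros} that $\E\mu_Z=N^k\gamma^Nd\nu$, where $\gamma^N\sim\sum_j\gamma_jN^{-j}$, $\gamma_0=1$ and $\gamma_1=0$. The global coefficients are
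\begin{equation}\label{aj}
a_j(s)=\sum_{i+l=j}\iint r(z,w)^{-s}\gamma_i(z)\gamma_l(w)\,d\nu(z)\,d\nu(w),\qquad s<2m.
\end{equation}
For $m=1$ they are continued meromorphically to $\re s<4$.

Let $e_i$ be the $i$th elementary symmetric function of $1,2,\dots,m$, so that $e_i=0$ for $i>m$. The sign $\sim$ between a sequence and a series denotes an asymptotic expansion to all orders. Removable singularities in formulas are filled in.

\begin{thm}\label{main}
Let $k=m$. Then $\E\ecal_s$ is finite if and only if $s<4$. For every $s<4$ with $(m,s)\ne(1,2)$,
\begin{equation}\label{exp}
\E\ecal_s\sim\sum_{j\ge0}a_j(s)N^{2m-j}+\sum_{j\ge0}b_j(s)N^{m+\sigma-j}.
\end{equation}
Here $b_0=Vc_m$ and $b_1=\chi d_m$, where
\begin{align}
c_m(s)&=\frac{2\sigma(\sigma+1)\Gamma(m-\sigma)}{(m+1)!}\sum_{i\text{ odd}}e_i\,\zeta(i-\sigma),\label{cm}\\
d_m(s)&=\frac{\sigma\,c_m(s-2)}{6(m+1)}
+\frac{2\sigma(\sigma+1)\Gamma(m+1-\sigma)}{(m+1)(m+2)!}
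\sum_{\substack{i\text{ odd}\\ i\ge3}}(e_i-e_1e_{i-1})\zeta(i-\sigma).\label{dm}
\end{align}
Moreover:
\begin{itemize}
\item At $(m,s)=(1,2)$ the poles of $a_j$ and $b_j$ cancel, and
\[
\E\ecal_2\sim\sum_{j\ge0}\Big(\tfrac12\operatorname{Res}_{s=2}b_j\cdot\log N+(a_j+b_j)(2)\Big)N^{2-j}.
\]
The leading term is $VN^2\log N$.
\item The logarithmic energy has exactly one logarithmic term:
\[
\E\ecal_{\log}\sim\sum_{j\ge0}a_j'(0)N^{2m-j}-\frac V2N^m\log N+\sum_{j\ge0}b_j'(0)N^{m-j}.
\]
\end{itemize}
\end{thm}

Thus the local series has no term of order $N^{m+\sigma-1/2}$, and its first two coefficients do not depend on the metric $h$.

\begin{thm}\label{sign}
We have $c_1<0$ on $(0,2)$, $c_1>0$ on $(2,4)$, and $c_2<0$ on $(0,4)$. For each $m\ge3$ there is $s_m\in(0,4)$ such that $c_m<0$ on $(0,s_m)$ and $c_m>0$ on $(s_m,4)$. The sequence $s_m$ is strictly decreasing, and $(m-1)!\,s_m\to2$.
\end{thm}

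For example, $s_3\approx1.06$ is the root of $\zeta(1-\frac s2)+\zeta(3-\frac s2)=0$.

For $s\ge4$ the expectation is infinite because of rare close pairs. The next theorem shows when close pairs begin to affect a typical configuration.

\begin{thm}\label{typ}
Let $k=m$.
\begin{enumerate}
\item[(a)] If $0<s<\min\{2m,\frac{8m}{m+2}\}$, then $N^{-2m}\ecal_s\to a_0(s)$ in probability.
\item[(b)] If $s>4$ and $s\ge\frac{8m}{m+2}$, there are $c,C>0$ such that, for all large $N$ and all $t\ge1$,
\[
c\,t^{-4/s}\le\PP\big(\ecal_s>tN^{s(m+2)/4}\big)\le C\,t^{-4/s}.
\]
\end{enumerate}
\end{thm}

For $m\ge3$ we have $4<\frac{8m}{m+2}<2m$, so the two parts cover every $s>0$. In these dimensions $N^{-2m}\ecal_s$ converges in probability to a finite constant exactly when $s<\frac{8m}{m+2}$. We do not identify limit laws. For related results when $m=1$, see \cite{MY} on the logarithmic energy and \cite{FY} on the closest pairs.

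\subsection{The higher codimension case}
For $1\le k\le m$ and $y=(e^x-1)^{-1}$, put
\[
H_0(x)=\sum_{i=1}^k\binom ki\frac{y^i}{m+1-i},\qquad
H_1(x)=-\frac{m+1}2\sum_{i=1}^k\binom ki\frac{(m-i)\,y^i}{(m+1-i)(m+2-i)}.
\]
For $s<2(m-k)$ define
\begin{equation}\label{ckm}
\begin{aligned}
c_{km}(s)&=\sigma(\sigma+1)\int_0^\infty x^{m-1-\sigma}H_0\,dx,\\
d_{km}(s)&=\frac{\sigma\,c_{km}(s-2)}{6(m+1)}+\frac{\sigma(\sigma+1)}{m+1}\int_0^\infty x^{m-\sigma}H_1\,dx.
\end{aligned}
\end{equation}

\begin{thm}\label{codim}
Let $k<m$. Then $\E\ecal_s$ is finite if and only if $s<2(m-k)$. In this range
\[
\E\ecal_s\sim\sum_{j\ge0}a_j(s)N^{2k-j}+\sum_{j\ge0}b_j(s)N^{2k-m+\sigma-j},
\]
with $b_0=Vc_{km}$ and $b_1=\chi d_{km}$. In particular $b_0(s)>0$ for $s>0$. The expansion of $\E\ecal_{\log}$ has the same form, with $\sigma=0$ and coefficients $a_j'(0)$, $b_j'(0)$. It contains no logarithms.
\end{thm}

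\begin{rem}
The last assertion shows that the constant $e(k)$ in \cite[Theorem 2]{FZ} is zero. Also, for $0<s<1$ or $2<s<3$, the first global term omitted in \cite[Theorem 1]{FZ} has larger order than the remainder stated there. It must be kept unless its coefficient vanishes. We refer to the arXiv version.
\end{rem}

The splitting into global and local parts is that of \cite{FZ}. Shiffman \cite{Sh} used parity in the Bergman expansion to expand the variance of linear statistics in codimension one. Two further ingredients are proved here. One is an expansion of the pair correlation that is uniform up to the diagonal, with the exact power of the distance factored out (Lemma \ref{uniform}). The other is an explicit primitive of the pair correlation on $\CP^m$ (Lemma \ref{prim}); the case $m=1$ is in \cite[Theorem 1.2]{TM}.

\section{Background}

\subsection{K\"ahler geometry and the Bergman kernel}
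In a local frame write $\Pi_N(z,w)=\sum_jf_j(z)\overline{f_j(w)}$, where the $f_j$ represent an orthonormal basis of $H^0(M,L^N)$. We use two known estimates.

First, by \cite[Theorem 3.1]{BBS}, near the diagonal and for every $J$,
\begin{equation}\label{bbs}
\Pi_N(z,w)=\frac{N^m}{\pi^m}e^{N\psi(z,\bar w)}\sum_{j=0}^J\frac{B_j(z,\bar w)}{N^j}
+O(N^{m-J-1})e^{\frac N2(\phi(z)+\phi(w))}.
\end{equation}
Here $B_0=1$, the functions $\psi$ and $B_j$ are almost holomorphic along $z=w$, and $\psi(z,\bar z)=\phi(z)$. Each derivative of the remainder costs at most a factor $N$.

Second, by \cite[Theorem 2.4]{SZ}, for every $J$ there is $R$ such that the kernel and its covariant derivatives of order at most two have norm $O(N^{-J})$ where $r\ge R\sqrt{\log N/N}$. Together, these estimates give
\begin{equation}\label{decay}
\frac{|\Pi_N(z,w)|}{\sqrt{\Pi_N(z,z)\Pi_N(w,w)}}\le Ce^{-cNr(z,w)^2}+O(N^{-1}).
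\end{equation}

At $p\in M$ choose holomorphic coordinates and a frame such that
\[
\phi=|z|^2+\phi_4(z,\bar z)+O(|z|^5),
\]
with $\phi_4$ of bidegree $(2,2)$. The polynomial $\phi_4$ is a fixed multiple of the curvature tensor at $p$, and
\begin{equation}\label{dist}
r(0,z)^2=|z|^2+\tfrac43\phi_4(z,\bar z)+O(|z|^5).
\end{equation}
These choices can be made smoothly in $p$ on each of finitely many compact sets covering $M$. All estimates below are therefore uniform in $p$.

Put $\delta=N^{-1/2}$. Taylor expansion in \eqref{bbs} shows that, for all $J,R$ and $|z|,|w|\le R\sqrt{\log N}$,
\begin{equation}\label{ell}
\ell(z,w):=\log\Big(\frac{\pi^m}{N^m}\Pi_N(\delta z,\delta w)\Big)
=z\cdot\bar w+\sum_{j=2}^J\delta^j\ell_j(z,\bar w)+O(\delta^{J+1/2}).
\end{equation}
Each $\ell_j$ is a polynomial of the parity of $j$, and $\ell_2=\phi_4(z,\bar w)+B_1(0,0)$; compare \cite{LS}. The remainder is holomorphic in $(z,\bar w)$. By Cauchy's estimates, its derivatives satisfy the same bound.

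\subsection{Zeros of random sections}\label{zeros}
Write $\iota=\frac i{2\pi}$ and $\Omega=\iota\partial\dbar\log\Pi_N(z,z)$. Then $\E[Z]=\Omega^k$ \cite{SZ}. By \eqref{bbs}, $\Omega$ has a $C^\infty$ expansion in integer powers of $N$, and $\Omega=N\omega/\pi+O(N^{-1})$. This gives the expansion of $\gamma^N$ stated in the introduction, in $C^\infty(M)$.

\subsection{The pair correlation current}
Define $\kappa^N$ off the diagonal by
\[
\E(\mu_Z\otimes\mu_Z)=N^{2k}\kappa^N\,d\nu\otimes d\nu .
\]
Put
\[
\Lambda=\log\frac{\Pi_N(z,z)\Pi_N(w,w)}{|\Pi_N(z,w)|^2},\qquad y=\frac1{e^\Lambda-1},\qquad u=1+y.
\]
Since $L^N$ is very ample, $\Lambda>0$ for $z\ne w$. The next lemma is a convenient form of the formulas of \cite{BSZ,SZ}.

\begin{lem}\label{KR}
Off the diagonal, $\E[Z\times Z]=K^k$ for a smooth form $K$. Where $\Pi_N(z,w)\ne0$ we have $K=u\,\alpha\wedge\alpha'-y\,\beta\wedge\bar\beta$, with
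\begin{gather*}
\alpha=\Omega(z)-y\,\iota\,\partial_z\Lambda\wedge\dbar_z\Lambda,\qquad
\alpha'=\Omega(w)-y\,\iota\,\partial_w\Lambda\wedge\dbar_w\Lambda,\\
\beta=\iota\,(-\partial_z\dbar_w\Lambda+u\,\partial_z\Lambda\wedge\dbar_w\Lambda).
\end{gather*}
For every $J$ there is $R$ such that
\begin{equation}\label{far}
\kappa^N-\gamma^N\otimes\gamma^N=O(N^{-J})\qquad\text{for } r\ge R\sqrt{\log N/N}.
\end{equation}
\end{lem}

\begin{proof}
For one random section $f$, put
\[
X=\frac{f(z)}{\sqrt{\Pi_N(z,z)}},\qquad
\xi=\frac{df-f\,\partial\log\Pi_N(z,z)}{\sqrt{\Pi_N(z,z)}}.
\]
Define $X',\xi'$ in the same way at $w$, and let $P=\E X\bar X'$. Then $|P|^2=e^{-\Lambda}$, and $(X,X')$ has density $u/\pi^2$ at the origin. The Kac--Rice formula and the independence of the sections give $\E[Z\times Z]=K^k$, where
\[
K=u\,\E\big(\iota\,\xi\wedge\bar\xi\wedge\iota\,\xi'\wedge\bar\xi'\ \big|\ X=X'=0\big).
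\]
Differentiating the kernel gives $\E\xi\bar X=0$, $\E\,\iota\xi\wedge\bar\xi=\Omega(z)$, and
\[
\E\xi\bar X'=-P\partial_z\Lambda,\quad \E X\bar\xi'=-P\dbar_w\Lambda,\quad
\E\xi\wedge\bar\xi'=P(-\partial_z\dbar_w\Lambda+\partial_z\Lambda\wedge\dbar_w\Lambda).
\]
By Gaussian regression and $u|P|^2=y$, the conditional means of $\iota\xi\wedge\bar\xi$, $\iota\xi'\wedge\bar\xi'$ and $\iota\xi\wedge\bar\xi'$ are $\alpha$, $\alpha'$ and $P\beta$. Wick's formula now gives $K$.

In the region of \eqref{far}, all covariances between $(X,\xi)$ and $(X',\xi')$ are smaller than any prescribed power of $N$ once $R$ is large. The same then holds for $K-\Omega(z)\wedge\Omega(w)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{codim}}

We treat all $k\le m$ together. Set $s_*=4$ if $k=m$ and $s_*=2(m-k)$ if $k<m$. Set $s_0=\min\{s_*,2m\}$, so that $s_0=s_*$ unless $m=1$.

\subsection{Projective space}
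In this subsection $M=\CP^m$ and $L=\mathcal O(1)$, with $\phi=\log(1+|z|^2)$. Then $\gamma^N=1$, and $\Pi_N$ is a multiple of $(1+z\cdot\bar w)^N$. We use the variable $x=\Lambda=-N\log\cos^2r$ and put
\[
q=\sec^2r=e^{x/N},\qquad \tau=N\sin^2r=N(1-e^{-x/N}),\qquad
T_j=\frac{\binom kj}{\binom mj}(qy)^ju^{k-j}
\]
for $0\le j\le k$. With $T_{k+1}=0$ we have
\begin{equation}\label{rec}
(m-j)\,uT_{j+1}=(k-j)\,qyT_j .
\end{equation}

\begin{lem}\label{prim}
Let $A_j=1-\frac{k-j}{m-j}q\tau y$ for $j<m$, and let $A_m=1$. On $\CP^m$,
\begin{equation}\label{kap}
m\kappa^N=\sum_{j=0}^kT_j\big[(m-j)A_j^2+jq(1-\tau u)^2\big].
\end{equation}
Furthermore $\kappa^Nd(\tau^m)=dF$, where
\[
F=\tau^m\Big(\sum_{j=0}^kT_j-\tau u\sum_{j=1}^kT_j\Big).
\]
\end{lem}

\begin{proof}
Take $z=0$ and $w=(\tan r,0,\dots,0)$. Unitary coframes at these points are $dz_a$ and $\eta_1=dw_1/q$, $\eta_a=dw_a/\sqrt q$ $(a\ge2)$. We have
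\[
\partial_z\Lambda=-N\tan r\,dz_1,\qquad \dbar_w\Lambda=N\tan r\,\bar\eta_1,\qquad
-\partial_z\dbar_w\Lambda=N\sum_a dz_a\wedge d\bar w_a .
\]
Since $N\tan^2r=q\tau$, both $\alpha/N$ and $\alpha'/N$ are diagonal with entries $(\alpha_a)=(1-q\tau y,1,\dots,1)$. Also $\beta/N$ is diagonal with entries $(\beta_a)=(q(1-\tau u),\sqrt q,\dots,\sqrt q)$.

Expand $K^k$ by the binomial theorem. A monomial of $(-\beta\wedge\bar\beta)^j$ contributes to the top degree only if $\beta$ and $\bar\beta$ use the same index set $I$. It then has a positive sign. Hence
\[
\kappa^N=\sum_j\binom kjy^ju^{k-j}\sum_{|I|=j}\Big(\prod_{a\in I}\beta_a^2\Big)
\Bigg(\frac{j!(k-j)!(m-k)!}{m!}\sum_{\substack{|I'|=k-j\\ I'\cap I=\emptyset}}\prod_{a\in I'}\alpha_a\Bigg)^2 .
\]
The expression in large parentheses is $A_j/\binom mj$ if $1\notin I$, and $1/\binom mj$ if $1\in I$. These cases make up the fractions $(m-j)/m$ and $j/m$ of all sets $I$. This proves \eqref{kap}.

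Let $D=\tau\,d/d\tau=q\tau\,d/dx$. Then $Dq=q(q-1)$ and $Dy=Du=-q\tau uy$. Therefore
\[
(m+D)T_j=T_j\big[(m-j)A_j+jq(1-\tau u)\big].
\]
For $j\ge1$, using \eqref{rec} in the second line,
\begin{align*}
(m+D)(\tau uT_j)&=\tau uT_j\big[(m+1-j)A_{j-1}+jq(1-\tau u)\big]\\
&=(m+1-j)(1-A_{j-1})A_{j-1}T_{j-1}+jq\tau u(1-\tau u)T_j .
\end{align*}
Summing over $j$ and subtracting gives $(m+D)(\tau^{-m}F)=m\kappa^N$, which is the second assertion.
\end{proof}

\begin{lem}\label{first}
For fixed $x>0$, with primes denoting $d/dx$,
\[
F-\tau^m=(x^{m+1}H_0)'+N^{-1}(x^{m+2}H_1)'+O(N^{-2}).
\]
\end{lem}

\begin{proof}
Let $t_j=T_j|_{q=1}$, $S=\sum_{j\ge1}t_j$ and $S_1=\sum_jjt_j$. The beta integral for $1/\binom mj$ gives
\[
\sum_jT_j=(m+1)\int_0^1t^{m-k}\big(tu+(1-t)qy\big)^k\,dt .
\]
Evaluate this identity and its $q$-derivative at $q=1$, where the last bracket is $t+y$. We get
\[
\sum_jt_j=1+(m+1)H_0,\qquad
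S_1=(m+1)\sum_{i=1}^k\binom ki\frac{i\,y^i}{(m+1-i)(m+2-i)}.
\]
In particular,
\begin{equation}\label{H1}
(m+2)H_1=S_1-\tfrac12m(m+1)H_0 .
\end{equation}
By \eqref{rec}, $-t_j'=u(jt_j+(m-j)t_{j+1})$. Summing with weights $1$ and $j$ gives
\[
H_0'=-uS,\qquad S_1'=-(m+2)uS_1+(m+1)uS.
\]
It follows that $H_1'=-uS_1+\frac{m+1}2uS$.

Now insert $q=1+x/N+O(N^{-2})$ and $\tau=x-x^2/(2N)+O(N^{-2})$ into $F-\tau^m$. The constant term is $(m+1)x^mH_0-x^{m+1}uS$. The coefficient of $N^{-1}$ is
\[
x^{m+1}\big(S_1-\tfrac12m(m+1)H_0\big)+x^{m+2}\big(\tfrac{m+1}2uS-uS_1\big).
\]
By the identities above, these are the two stated derivatives.
\end{proof}

\subsection{A uniform expansion near the diagonal}
We return to general $M$ and use the rescaled coordinates of \eqref{ell} at $p$. All quantities are evaluated at $z=0$, $w=\rho\theta$, with $\theta\in S^{2m-1}$. It is important that $\rho$ may have either sign.

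Call a family $f^N(\rho,\theta)$, smooth in $\rho$, \emph{regular} if $f^N(-\rho,-\theta)=f^N(\rho,\theta)$ and, for all $J,l,R$,
\[
\partial_\rho^l\Big(f^N-\sum_{j=0}^J\delta^jf_j\Big)=O(\delta^{J+1/2})\qquad\text{on }|\rho|\le R\sqrt{\log N}.
\]
Here we require that $f_j(\rho,-\theta)=(-1)^jf_j(\rho,\theta)$ and that each $\partial_\rho^lf_j$ grows at most polynomially. All bounds are uniform in $\theta$ and $p$. Call the family \emph{decaying} if, in addition, each $\partial_\rho^lf_j$ is $O(e^{-\rho^2/2})$. For forms these terms refer to the coefficients.

Regular families form an algebra, in which the decaying ones are an ideal. Powers of $\log N$ in remainders are absorbed by expanding one order further. Taylor's formula gives two more rules. Complex powers of a regular family with $f_0=1$ are regular, locally uniformly in the exponent. If every $f^N$ vanishes to order $2l$ at $\rho=0$, then so does every $f_j$, and division by $\rho^{2l}$ preserves both classes.

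\begin{lem}\label{uniform}
The family $\rho^{2m-s_*}\kappa^N$ is regular, and $\rho^{2m-s_0}(\kappa^N-\gamma^N\otimes\gamma^N)$ is decaying. In both, the leading coefficient depends only on $k$ and $m$, the coefficient of $\delta$ vanishes, and the coefficient of $\delta^2$ is a universal linear function of $\phi_4$. Moreover,
\begin{equation}\label{bounds}
\kappa^N\asymp(\sqrt N\,r)^{s_*-2m}\quad\text{if }\sqrt N\,r\le1,\qquad
\kappa^N\le C\quad\text{if }\sqrt N\,r\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Put $G_{ab}(t,t')=(\partial_{z_a}\partial_{\bar w_b}\ell)(t\rho\theta,t'\rho\theta)$. By \eqref{ell} this matrix is regular, uniformly for $t,t'\in[0,1]$, and its leading coefficient is the identity. The matrices of $\Omega(z)$, $\Omega(w)$ and $-\partial_z\dbar_w\Lambda$ are $G(0,0)$, $G(1,1)$ and $G(0,1)$. From $\Lambda=\ell(z,z)+\ell(w,w)-\ell(z,w)-\ell(w,z)$ we obtain
\begin{gather*}
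\Lambda=\rho^2\lambda,\qquad \lambda=\sum_{a,b}\theta_a\bar\theta_b\int_0^1\!\!\int_0^1G_{ab}(t,t')\,dt\,dt',\\
\partial_{z_a}\Lambda=-\rho\sum_b\bar\theta_b\int_0^1G_{ab}(0,t)\,dt,\qquad
\partial_{\bar w_b}\Lambda=\rho\sum_a\theta_a\int_0^1G_{ab}(t,1)\,dt .
\end{gather*}
Thus $\lambda$ is regular with leading coefficient $1$. Any product of two first derivatives of $\Lambda$ is $\rho^2$ times a regular family.

The function $x/(e^x-1)$ is smooth on $[0,\infty)$, and all its derivatives are $O((1+x)e^{-x})$. Taylor expansion about $x=\rho^2$ therefore shows that
\[
Y:=\rho^2y=\frac1\lambda\cdot\frac{\rho^2\lambda}{e^{\rho^2\lambda}-1}
\]
is decaying. Since $\rho^2u=\rho^2+Y$, the forms $\alpha,\alpha',\beta$ are regular, and
\[
\rho^2K=\rho^2\,\Omega(z)\wedge\Omega(w)+Y\cdot(\text{a regular form}).
\]
To obtain $\kappa^N$, multiply $K^k$ by $(N\omega/\pi)^{m-k}$ in each variable and divide by $(N\omega/\pi)^m$ in each variable. In the rescaled coordinates $N\omega$ is regular, with Euclidean leading term. Hence $\rho^{2k}\kappa^N$ is regular and $\rho^{2k}(\kappa^N-\gamma^N\otimes\gamma^N)$ is decaying. This proves the first assertion for $k<m$.

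Let $k=m$. By the proof of Lemma \ref{KR}, the coefficient of $K^m$ is a constant times $u^m\E(|\det\Xi|^2|\det\Xi'|^2)$. Here the pairs of corresponding rows of $\Xi,\Xi'$ are independent copies of the conditioned pair $(\xi,\xi')$. Gaussian scaling gives $\E|\det\Xi|^4=C_m(\det\alpha)^2$, and likewise for $\Xi'$. By the Cauchy--Schwarz inequality,
\[
0\le\rho^{2m}\kappa^N\le C\det\alpha\,\det\alpha'\qquad(|\rho|\le1).
\]
The matrices $\alpha,\alpha'$ are covariance matrices for $\rho\ne0$, so they are nonnegative for all $\rho$. At $\rho=0$ their quadratic forms at $\theta$ equal $\lambda-\lambda^{-1}\lambda^2=0$. So each determinant is a smooth nonnegative function of $\rho\in[-1,1]$ that vanishes at $0$. Each is therefore $O(\rho^2)$.

Thus $\rho^{2m}\kappa^N$ vanishes to order four at $\rho=0$ for \emph{every} large $N$. Consequently $\rho^{2m}(\kappa^N-\gamma^N\otimes\gamma^N)$ vanishes to order $s_0$. The division rule proves the first assertion for $k=m$.

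The statements about the first three coefficients hold for $G$ and $N\omega$, and each operation above preserves them.

Since the leading coefficient is universal, it is given by \eqref{kap} with $q=1$ and $\tau=x=\rho^2$. That expression is positive for $x>0$, because $xy<1$. As $x\to0$ we have $1-xy=x/2+O(x^2)$ and $1-xu=-x/2+O(x^2)$. So the limit of $\kappa^N$ is asymptotic to $\frac{m+1}4x^{2-m}$ if $k=m$, and to a positive multiple of $x^{-k}$ if $k<m$. The leading coefficient of $\rho^{2m-s_*}\kappa^N$ is thus positive everywhere, including $\rho=0$. This gives the first bound in \eqref{bounds}. The second follows from the decay statement and \eqref{far}.
\end{proof}

\subsection{The complete expansion}
By \eqref{bounds}, for real $s$ the expectation $\E\ecal_s=N^{2k}\iint r^{-s}\kappa^Nd\nu\,d\nu$ is finite exactly when $s<s_*$. It is holomorphic in $\re s<s_*$. For $\re s<s_0$ write $\E\ecal_s=I(s)+II(s)$, where
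\[
I=N^{2k}\iint r^{-s}\,\gamma^N\otimes\gamma^N\,d\nu\,d\nu,\qquad
II=N^{2k}\iint r^{-s}(\kappa^N-\gamma^N\otimes\gamma^N)\,d\nu\,d\nu .
\]
The expansion of $\gamma^N$ gives $I\sim\sum_ja_j(s)N^{2k-j}$.

Let $d\theta$ be the uniform probability measure on $S^{2m-1}$. In the rescaled coordinates,
\[
d\nu(w)=2mN^{-m}\mathcal J\rho^{2m-1}d\rho\,d\theta .
\]
Both $\mathcal J$ and $Nr^2/\rho^2$ are smooth functions of $(\delta\rho,\theta)$, invariant under a simultaneous change of sign. They are therefore regular. Their expansions begin with $1$, followed by $\delta^2$ times a linear function of $\phi_4$; see \eqref{dist}.

Given $J$, take $R$ large and apply \eqref{far}. We obtain
\begin{equation}\label{II}
II=N^{2k-m+\sigma}\int_M\int_0^{R\sqrt{\log N}}\rho^{s_0-1-s}\,\Phi^N(\rho)\,d\rho\,d\nu(p)+O(N^{-J}),
\end{equation}
where
\[
\Phi^N(\rho)=2m\int_{S^{2m-1}}\rho^{2m-s_0}(\kappa^N-\gamma^N\otimes\gamma^N)
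\Big(\frac{Nr^2}{\rho^2}\Big)^{-\sigma}\mathcal J\,d\theta .
\]
The remainder in \eqref{II} is entire in $s$, and its bound is locally uniform.

By Lemma \ref{uniform} the integrand of $\Phi^N$ is decaying. Its coefficients of odd index are odd in $\theta$ and integrate to zero. So $\Phi^N$ is even in $\rho$ and has an expansion $\sum_jN^{-j}\Phi_j$, with $\Phi_j=O(e^{-\rho^2/2})$. For $R$ large, extending the integrals of finitely many $\Phi_j$ to infinity costs an arbitrarily high power of $N^{-1}$. Hence, locally uniformly in $\re s<s_0$,
\begin{equation}\label{bj}
N^{m-2k-\sigma}II\sim\sum_{j\ge0}b_j(s)N^{-j},\qquad
b_j(s)=\int_M\int_0^\infty\rho^{s_0-1-s}\Phi_j\,d\rho\,d\nu .
\end{equation}
The $b_j$ are holomorphic there. This proves the expansions of $\E\ecal_s$ when $m\ge2$.

For $m=1$ we have $s_0=2$, and we use
\[
\int_0^1\rho^{1-s}\Phi^N\,d\rho=\frac{\Phi^N(0)}{2-s}+\int_0^1\rho^{1-s}\big(\Phi^N(\rho)-\Phi^N(0)\big)\,d\rho .
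\]
Since $\Phi^N$ is even, the last integral is holomorphic for $\re s<4$ and is controlled by the $C^2$ norm of $\Phi^N$. After multiplication by $s-2$, the expansion \eqref{bj} therefore holds locally uniformly in $\re s<4$. The same argument in geodesic polar coordinates applies to $I$. By analytic continuation, $\E\ecal_s=I+II$ for $\re s<4$, $s\ne2$. This proves \eqref{exp} for $m=1$.

\subsection{The logarithmic cases}
Locally uniform expansions of holomorphic functions may be differentiated in $s$.

For $m=1$, the function $I+II$ has no pole at $2$ for any large $N$. Hence no $a_j+b_j$ has a pole there. Differentiating $(s-2)(I+II)$ at $s=2$ gives the expansion of $\E\ecal_2$. Formula \eqref{cm}, proved below, gives $\operatorname{Res}_{s=2}b_0=2V$.

At $s=0$ the kernel is constant and $\mu_Z$ has deterministic mass. So $II(0)$ is minus the mass of the diagonal: it equals $-VN^m$ if $k=m$, and $0$ if $k<m$. Thus every $b_j(0)$ vanishes, except that $b_0(0)=-V$ when $k=m$. Differentiating at $s=0$ gives both expansions of $\E\ecal_{\log}$.

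\subsection{The first two local coefficients}
By Lemma \ref{uniform}, $\Phi_0$ is universal and $\Phi_1$ is a universal linear function of $\phi_4$. A unitary change of coordinates only rotates $\theta$, so this linear function is $U(m)$-invariant. We may therefore replace $\phi_4$ by its average over $U(m)$. That average is $|z|^4$ times a fixed multiple of the scalar curvature at $p$. The integral of the scalar curvature against $\nu$ is a fixed multiple of $\chi$.

It follows that $b_0$ is $V$ times a universal function of $s$, and $b_1$ is $\chi$ times another. We find these functions on $\CP^m$, where $V=1$ and $\chi=m+1$. By analyticity we may take $s$ large and negative.

A ball of radius $r$ in $\CP^m$ has $\nu$-measure $\sin^{2m}r$. Lemma \ref{prim} therefore gives
\[
N^{m-2k-\sigma}II=\int_0^\infty(Nr^2)^{-\sigma}(F-\tau^m)'\,dx .
\]
The function $F-\tau^m$ is a polynomial in $\tau,q,y$. It is divisible by $y$ and has degree at most $k+1$ in $y$. So for large $N$ the integrand and its first two derivatives with respect to $1/N$ are $O(x^{-\sigma-k-2}e^{-x/2})$, and we may expand under the integral sign.

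From $x/N=r^2+r^4/6+O(r^6)$ we get
\[
(Nr^2)^{-\sigma}=x^{-\sigma}\Big(1+\frac{\sigma x}{6N}+O(N^{-2})\Big).
\]
Lemma \ref{first} now gives
\begin{align*}
b_0&=\int_0^\infty x^{-\sigma}(x^{m+1}H_0)''\,dx,\\
b_1&=\int_0^\infty x^{-\sigma}(x^{m+2}H_1)''\,dx+\frac\sigma6\int_0^\infty x^{1-\sigma}(x^{m+1}H_0)''\,dx .
\end{align*}
After two integrations by parts these are $c_{km}$ and $(m+1)d_{km}$, as defined in \eqref{ckm}. This completes the proof of Theorem \ref{codim}.

Finally let $k=m$. Then $t_j=y^ju^{m-j}$, so $S_1=(u-y)S_1=uS-my^{m+1}$. Together with \eqref{H1}, this gives
\[
(m+1)H_0=u^{m+1}-y^{m+1}-1,\qquad
(m+2)H_1=-H_0'-\tfrac m2(u^{m+1}+y^{m+1}-1).
\]
For $n\ge1$ the coefficients of $e^{-nx}$ in $u^{m+1}$ and $y^{m+1}$ are
\[
\binom{n+m}m=\frac1{m!}\sum_ie_in^{m-i},\qquad
\binom{n-1}m=\frac1{m!}\sum_i(-1)^ie_in^{m-i}.
\]
Since $e_1=m(m+1)/2$, the coefficients of $e^{-nx}$ in $H_0$ and $H_1$ are
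\[
\frac2{(m+1)!}\sum_{i\text{ odd}}e_in^{m-i}\qquad\text{and}\qquad
\frac2{(m+2)!}\sum_{i\text{ odd}}(e_i-e_1e_{i-1})n^{m+1-i}.
\]
The term $i=1$ of the last sum vanishes. Termwise integration in \eqref{ckm} gives \eqref{cm} and \eqref{dm} for negative $s$. Analytic continuation extends them to the whole range. This completes the proof of Theorem \ref{main}. \qed

\begin{rem}
If $r$ is replaced by $\sin r$ on $\CP^m$, the factor $\sigma/6$ above becomes $\sigma/2$. For $m=1$, after multiplication by $2^{-s}$, the two coefficients then agree with those in \cite{TM}.
\end{rem}

\section{Proof of Theorem \ref{sign}}

We first check that $\zeta$ is negative and strictly decreasing on $[-1,1)$. The Abel--Plana formula reads
\[
\zeta(t)=\frac1{t-1}+\frac12+2\int_0^\infty\frac{\operatorname{Im}(1-ix)^{-t}}{e^{2\pi x}-1}\,dx .
\]
For $|t|\le1$ the $t$-derivative of the numerator has modulus at most $x(1+x)$. Hence
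\[
\zeta'(t)\le-\frac14+\frac1{12}+\frac{\zeta(3)}{2\pi^3}<0 .
\]
Since $\zeta(-1)=-1/12$, the claim follows.

By \eqref{cm},
\[
c_m(s)=\frac{\sigma(\sigma+1)\Gamma(m-\sigma)}{(m-1)!}\,g_m(\sigma),\qquad
g_m(\sigma)=\zeta(1-\sigma)+\sum_{i\ge3\text{ odd}}\frac{e_i}{e_1}\zeta(i-\sigma).
\]
For $m\le2$ the sum is empty, and the stated signs follow.

Let $m\ge3$. Every nonzero term of $g_m$ is strictly increasing on $(0,2)$. The first term tends to $-\infty$ as $\sigma\to0$, and the term $i=3$ tends to $+\infty$ as $\sigma\to2$. In each limit the other terms stay bounded. So $g_m$ has a unique zero $\sigma_m=s_m/2$, where it passes from negative to positive.

When $m$ increases by one, $e_i$ becomes $e_i+(m+1)e_{i-1}$. Since $e_1e_{i-1}>e_i$ for $2\le i\le m+1$, these ratios $e_i/e_1$ increase strictly. Thus $g_{m+1}>g_m$, and $s_{m+1}<s_m$.

Evaluating $\prod_{j\le m}(1+jt)$ at $t=\pm1$ gives $\sum_{i\text{ odd}}e_i=(m+1)!/2$. For fixed $i$, the number $e_i$ grows only polynomially in $m$. Also $\zeta(i-\sigma)$ is bounded for $i\ge3$ and $0\le\sigma\le\sigma_3$, and tends to $1$ uniformly as $i\to\infty$. Hence
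\[
-\zeta(1-\sigma_m)=(1+o(1))\frac{(m+1)!}{2e_1}=(1+o(1))(m-1)! .
\]
This forces $\sigma_m\to0$. Since $-\sigma\zeta(1-\sigma)\to1$ as $\sigma\to0$, we get $(m-1)!\,\sigma_m\to1$. \qed

\section{Proof of Theorem \ref{typ}}

Let $k=m$ and $r_N=N^{-(m+2)/4}$. By \eqref{bounds}, the mean number of pairs of zeros with distance in $dr$ is at most
\begin{equation}\label{pairs}
CN^{m+2}r^3\,dr\quad(r\le N^{-1/2}),\qquad CN^{2m}r^{2m-1}\,dr\quad(r\ge N^{-1/2}).
\end{equation}

\begin{lem}\label{close}
Uniformly in $0<a\le1$ and large $N$, the probability that two distinct zeros lie within distance $ar_N$ is comparable to $a^4$.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{pairs}.

For the lower bound, put $\epsilon=\frac12aN^{-m/4}$. Choose $n\asymp N^m$ points $p_i$ at mutual distance at least $R_0/\sqrt N$, where $R_0$ is a large constant. Let $\mathcal A_i$ be the event that the unit ball of the rescaled chart at $p_i$ contains two zeros at Euclidean distance at most $\epsilon$. Such zeros satisfy $r\le ar_N$. We claim that
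\begin{equation}\label{two}
\PP(\mathcal A_i)\ge c\epsilon^4,\qquad \PP(\mathcal A_i\cap\mathcal A_j)\le C\epsilon^8\quad(i\ne j).
\end{equation}
Since $n\epsilon^4\asymp a^4\le1$, the Cauchy--Schwarz inequality then gives
\[
\PP\Big(\bigcup_i\mathcal A_i\Big)\ge\frac{(\sum_i\PP(\mathcal A_i))^2}{\sum_i\PP(\mathcal A_i)+Cn^2\epsilon^8}\ge c'a^4 .
\]

In the rescaled chart the normalized sections are independent holomorphic functions $f_1,\dots,f_m$ with covariance $e^{\ell}$. This covariance tends to $e^{z\cdot\bar w}$, uniformly in the base point. Write
\[
f_1=(X+\tilde f_1)\,e^{\ell(z,0)-\ell(0,0)/2},\qquad \tilde f_1(0)=0 .
\]
Then $X$ is a standard complex Gaussian, independent of $\tilde f=(\tilde f_1,f_2,\dots,f_m)$. The law of $\tilde f$ converges to that of a power series with independent Gaussian coefficients. All these coefficients are nondegenerate, except the constant term of the first component. So for any fixed $\eta>0$, with probability bounded below, $\tilde f$ is within $\eta$ of $(z_1^2,z_2,\dots,z_m)$ on $|z|\le2$.

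Suppose this holds with $\eta$ small. Then $\{f_2=\dots=f_m=0\}$ contains a holomorphic graph over $|z_1|<1/2$, close to the $z_1$-axis. On this graph $\tilde f_1$ is close to $z_1^2$. It has a critical point near $0$, with critical value $v$ near $0$. On $|z_1|<1/4$ it equals $v+\varphi(z_1)^2$, where $\varphi$ is conformal and $C^1$-close to the identity. If $0<|X+v|<\epsilon^2/25$, the two solutions of $\varphi^2=-X-v$ give zeros at distance at most $\epsilon$. This event has conditional probability at least $c\epsilon^4$, which proves the first bound in \eqref{two}.

For the second bound, apply the Kac--Rice formula at points $z,z+\rho\theta$ of the $i$th chart and $z',z'+\rho'\theta'$ of the $j$th, with $0<\rho,\rho'\le\epsilon$. For each section, replace the two values in the first chart by $f(z)$ and $(f(z+\rho\theta)-f(z))/\rho$, and do the same in the second.

The covariance matrix of the four new variables is uniformly positive definite. Indeed, its diagonal blocks approach the nondegenerate covariance of $(f(z),\partial_\theta f(z))$ for the kernel $e^{z\cdot\bar w}$. Its off-diagonal blocks are small for large $R_0$, by \eqref{decay} and Cauchy's estimates. So the joint density of the $4m$ original values at zero is at most $C(\rho\rho')^{-2m}$.

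Conditioned to vanish at the four points, the sections remain centred Gaussian and their variances do not increase. Since they are holomorphic, their $C^2$ norms on the two unit balls have bounded moments. The vanishing at both ends of a segment gives $|\partial_\theta f|\le C\rho\|f\|_{C^2}$ at each end. So the real Jacobian $|\det df|^2$ at each end is at most $C\rho^2\|f\|_{C^2}^{2m}$, and similarly in the second chart.

The four-point density is therefore at most $C(\rho\rho')^{4-2m}$. Its integral over the region in question is $O(\epsilon^8)$. This proves \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typ}]
(a) For a continuous function $f$, Lemma \ref{uniform} and \eqref{far} give
\[
\operatorname{Var}\Big(N^{-m}\!\int f\,d\mu_Z\Big)\le\|f\|_\infty^2\Big(VN^{-m}+\iint|\kappa^N-\gamma^N\otimes\gamma^N|\,d\nu\,d\nu\Big)\to0 .
\]
So $N^{-m}\mu_Z\to\nu$ weakly in probability. For fixed $\eta>0$, the normalized energy with the continuous kernel $\min\{r^{-s},\eta^{-s}\}$ therefore converges in probability to the $\nu\otimes\nu$ integral of that kernel. This integral tends to $a_0(s)$ as $\eta\to0$.

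It remains to bound the contribution of pairs with $r<\eta$. With probability tending to one, no pair has $r\le r_N/\log N$. By \eqref{pairs}, the pairs with $r_N/\log N<r<\eta$ have mean energy at most
\[
CN^{2m}\eta^{2m-s}+C\big(N^{m+\sigma}+r_N^{-s}\big)(\log N)^s .
\]
The hypotheses make the second term $o(N^{2m})$. Apply Markov's inequality, and let $N\to\infty$ and then $\eta\to0$.

(b) Put $r_0=t^{-1/s}r_N$, so that $r_0^{-s}=tN^{s(m+2)/4}$. A pair at distance at most $r_0$ forces $\ecal_s>r_0^{-s}$. By Lemma \ref{close}, such a pair exists with probability comparable to $t^{-4/s}$. This gives the lower bound.

By \eqref{pairs}, the pairs with $r>r_0$ have mean energy at most
\[
C\big(N^{m+2}r_0^{4-s}+N^{m+\sigma}\log N+N^{2m}\big).
\]
The last two terms are $O(r_N^{-s})$, because $s>4$ and $s\ge8m/(m+2)$. By Markov's inequality, these pairs contribute more than $r_0^{-s}$ with probability at most $C(t^{-4/s}+t^{-1})$. This gives the upper bound.
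\end{proof}

\end{document}
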